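\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand\ints{{\mathbb Z}}
\newcommand\rats{{\mathbb Q}}
\newcommand\cL{{\mathcal L}}
\newcommand\cR{{\mathcal R}}
\newcommand\pmat[1]{\begin{pmatrix} #1 \end{pmatrix}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\hook}{hook}

\newtheoremstyle{plainsl}{\topsep}{\topsep}{\slshape}{}{\normalfont\bfseries}{.}{ }{}
\swapnumbers
\theoremstyle{plainsl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Perfect State Transfer on Paths with Rational Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study perfect state transfer between the ends of a path on $n\ge4$ vertices with rational edge weights and arbitrary real loop weights. Kirkland, McLaren, Pereira, Plosker and Zhang conjectured that it cannot occur at time $\pi$. We show, using $2$-adic properties of binomial coefficients, that it cannot occur at any time if
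\begin{enumerate}[(i)]
\item $n$ is not divisible by $32$, or
\item $n\ge 2^{25}$.
\end{enumerate}
This proves a stronger form of the conjecture for all but finitely many $n$. We also show that if a weighted path has perfect state transfer between its ends at time $\pi$, then every run of consecutive rational edge weights has length $O(\log^2n)$.
\end{abstract}

\section{Introduction \label{sec_intro}}
A spin chain can carry a qubit from one end to the other without loss, provided its couplings are chosen with care. Uniform couplings work for two or three spins only \cite{Christandl2005}, and Kempton, Lippner and Yau \cite{Kempton2017} proved that this remains true when arbitrary magnetic fields are added. Modulated couplings, on the other hand, work for any number of spins, and orthogonal polynomials supply many solutions \cite{Albanese2004,Vinet2012}. The best known is the Krawtchouk chain, a path on $n$ vertices whose $k$-th edge has weight $\frac12\sqrt{k(n-k)}$. It has perfect state transfer at time $\pi$.

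It is natural to ask whether the square roots can be avoided. Kirkland, McLaren, Pereira, Plosker and Zhang \cite{Kirkland2019} conjectured that they cannot: a weighted path on $n\ge4$ vertices, with or without loops, that has perfect state transfer between its ends at time $\pi$ must have an irrational weight. They proved this \textsl{rational weights conjecture} for $n=4$ and for $n\equiv3,5\pmod 8$. We know of no further cases in the literature.

These results suggest three questions about transfer between the ends of a path.
\begin{enumerate}[(i)]
\item Does the rational weights conjecture hold for the other values of $n$?
\item What if the time is arbitrary? Equivalently, can a path with integer edge weights have perfect state transfer? The theorem of Kempton, Lippner and Yau is the case where all edge weights are $1$.
\item If transfer occurs at time $\pi$, how many of the weights must be irrational?
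\end{enumerate}

This paper settles the first two questions for all but finitely many $n$. We prove that rational edge weights rule out perfect state transfer at every time, whatever the loops, unless $n\le 3$ or $n$ is a multiple of $32$ less than $2^{25}$. We have not been able to decide those multiples of $32$. For the third question, we prove that an irrational weight occurs among any $45000\lfloor\log_2n\rfloor^2$ consecutive edges.

Our method comes from the work of Vinet and Zhan \cite{Vinet2020} on the Johnson scheme. They write the spectrum of a weighted graph in a binomial basis of integer valued polynomials, and then turn the condition that the eigenvalue gaps be odd into arithmetic conditions on the weights, by the theorems of Kummer and Lucas. We apply this idea to the Hankel determinants that govern the weights of a path. Odd gaps force the $k$-th determinant, suitably normalized, to be $2$-adically close to a polynomial in $k$ of degree $O(\log^2n)$. The binomial expansion of this polynomial reveals a periodicity that rational weights do not permit. Parity arguments for paths were used earlier in \cite{Kempton2017,Kirkland2019}, and Kay \cite{Kay2018} studied the power of $2$ in the first of our determinants.

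Section \ref{sec_bg} collects the facts we need about weighted paths and $2$-adic numbers. In Section \ref{sec_short} we work outward from the middle of the path and treat the orders not divisible by $32$. In Section \ref{sec_long} we work inward from an end and treat long paths.

\section{Background \label{sec_bg}}
Let $X$ be a path on the vertices $1,2,\ldots,n$. Edge $k$ joins $k$ to $k+1$ and has a non-zero real weight $w_k$, and each vertex may carry a loop of any real weight. Let $A$ be the weighted adjacency matrix. We say $X$ has \textsl{perfect state transfer} at time $\tau>0$ if
\[\left|\exp(-i\tau A)_{1,n}\right|=1;\]
thus transfer is always between the ends. Conjugating by a diagonal $\pm1$ matrix, we may assume each $w_k$ is positive. The eigenvalues $\theta_0>\cdots>\theta_{n-1}$ of $A$ are simple. The following criterion is well known; see Kay \cite[Section 2]{Kay2010}.

\begin{theorem}\label{thm_pst}
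$X$ has perfect state transfer at time $\tau$ if and only if $A$ is invariant under the reflection $k\mapsto n+1-k$, and $\tau(\theta_{s-1}-\theta_s)/\pi$ is an odd integer for $s=1,\ldots,n-1$. \qed
\end{theorem}

We call $X$ \textsl{standard} if it has perfect state transfer at time $\pi$ and $\theta_0=0$. Any path with perfect state transfer becomes standard after we multiply $A$ by $\tau/\pi$ and add a multiple of $I$. This does not change the ratios $w_j/w_k$.

For a standard path we use the following notation throughout. Let
\[a=\lceil n/2\rceil,\qquad m=\lfloor n/2\rfloor,\qquad \omega=w_1w_2\cdots w_{n-1}.\]
The eigenvalues are integers of alternating parity. Write the even ones as $y_1,\ldots,y_a$ and the odd ones as $1-x_1,\ldots,1-x_m$, so that all $y_i$ and $x_j$ are even. The characteristic polynomial of $A$ is $P=P_0P_1$, where
\[P_0(z)=\prod_{i=1}^a(z-y_i),\qquad P_1(z)=\prod_{j=1}^m(z-1+x_j).\]
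The $(1,n)$-entry of $(zI-A)^{-1}$ is $\omega/P(z)$, so a real unit eigenvector $v$ for $\theta$ satisfies
\begin{equation}\label{eqn_ends}
v_1v_n=\omega/P'(\theta).
\end{equation}
By the sign of $P'(\theta)$, the reflection fixes $v$ if $\theta$ is even and negates $v$ if $\theta$ is odd.

We recover the weights from the spectrum by a classical fact about orthogonal polynomials.

\begin{lemma}\label{lem_gram}
Let $S$ be a real symmetric tridiagonal matrix of order at least $k$, with non-zero off-diagonal entries $u_1,u_2,\ldots$. Then the Hankel matrix with entries $(S^{i+j})_{1,1}$, for $0\le i,j<k$, equals
\[E\,\diag\left(1,\ u_1^2,\ (u_1u_2)^2,\ \ldots,\ (u_1\cdots u_{k-1})^2\right)E^T\]
for a lower unitriangular matrix $E$. If a non-zero multiple of the Hankel matrix is rational, then $E$ is rational.
\end{lemma}
\begin{proof}
Let $p_i$ be the characteristic polynomial of the leading $i\times i$ block of $S$. The three-term recurrence gives $p_i(S)e_1=u_1\cdots u_i\,e_{i+1}$, which proves the first claim. The monic polynomials $p_i$ arise from $1,z,z^2,\ldots$ by Gram-Schmidt, which proves the second.
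\end{proof}

Let $\rats_2$ and $\ints_2$ denote the $2$-adic numbers and the $2$-adic integers, and let $\nu$ be the $2$-adic valuation. The next result is due to Kummer.

\begin{theorem}\label{thm_kummer}
For $0\le s\le r$, the valuation of $\binom rs$ is the number of carries when $s$ and $r-s$ are added in base $2$. In particular, it is at most $\lfloor\log_2r\rfloor$ if $r\ge1$, and it equals $h-\nu(s)$ if $r=2^h$ and $s\ge1$. \qed
\end{theorem}

Consequently, if $e$ is a non-zero even integer and $L=2^{\nu(e)}$, then
\begin{equation}\label{eqn_binom}
\begin{aligned}
(1-t)^{-e}&\equiv1+t^L\pmod{2,\ t^{2L}},\\
(1-t)^{-e}&\equiv1+2t^{L/2}\pmod{4,\ t^L}.
\end{aligned}
\end{equation}
We also use Newton's formula. A polynomial $f$ of degree at most $d$ can be written as $\sum_{i\le d}c_i\binom zi$, where each $c_i$ is an integer combination of $f(0),\ldots,f(d)$.

A symmetric matrix $S$ over $\rats_2$ is \textsl{anisotropic} if $v^TSv\ne0$ for every non-zero vector $v$ over $\rats_2$. Recall that a unit of $\ints_2$ is a square if and only if it is $1$ modulo $8$, and that the identity matrix $I_4$ is anisotropic \cite[Chapters II and IV]{Serre1973}.

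\begin{lemma}\label{lem_aniso}
Let $S$ be a symmetric $4\times4$ matrix over $\rats_2$.
\begin{enumerate}[(i)]
\item If $S$ is integral, with even diagonal and odd determinant, then $S$ is not anisotropic.
\item If $S$ is anisotropic, then $\nu(\det S)\ge\sum_i\nu(S_{ii})-4$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), the integral quadratic form $\frac12v^TSv$ has a non-trivial zero modulo $2$, by the Chevalley-Warning theorem. The gradient $Sv$ is non-zero modulo $2$ there, so this zero lifts by Hensel's lemma.

For (ii), let $i\ne j$. If $\nu(S_{ii}S_{jj})\ge2\nu(S_{ij})+3$, then $S_{ij}^2-S_{ii}S_{jj}$ is a square, and the form has a non-trivial zero supported on $\{i,j\}$. Hence $\nu(S_{ij})\ge\frac12(\nu(S_{ii})+\nu(S_{jj}))-1$. Now expand the determinant.
\end{proof}

\section{Paths of order not divisible by $32$ \label{sec_short}}
Throughout this section, $X$ is standard and $n\ge4$. Put $t=1/z$ and expand
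\[\frac{P_0(z)}{P_1(z)}=(\text{a polynomial in }z)+\sum_{i\ge1}g_it^i.\]
The $g_i$ are integers. For a polynomial $f$, let $\cL(f)$ be the coefficient of $t$ in $fP_0/P_1$. Let $H_k$ be the $k\times k$ matrix with entries $g_{i+j-1}$. It is the Gram matrix of $1,z,\ldots,z^{k-1}$ for the form $\cL(fg)$.

\begin{lemma}\label{lem_middle}
Let $c=-2w_m$ if $n$ is even, and $c=-2w_m^2$ if $n$ is odd. Then $c=g_1$, and for $k\le m$ the matrix $H_k$ is congruent over $\rats$ to
\[c\,\diag\left(1,\ w_{m-1}^2,\ \ldots,\ (w_{m-1}\cdots w_{m-k+1})^2\right).\]
Moreover,
\begin{equation}\label{eqn_res}
\det H_m=(-1)^{m(m-1)/2}\prod_{i,j}(1-x_j-y_i),
\end{equation}
which is odd.
\end{lemma}
\begin{proof}
Let $p_i$ be the characteristic polynomial of the leading $i\times i$ block of $A$. Restrict $A$ to the symmetric and to the antisymmetric vectors. If $n$ is even, this gives $P_0=p_m-w_mp_{m-1}$ and $P_1=p_m+w_mp_{m-1}$. If $n$ is odd, it gives $P_0=(z-A_{a,a})p_m-2w_m^2p_{m-1}$ and $P_1=p_m$. In both cases,
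\[\sum_{i\ge1}g_it^i=c\,\frac{p_{m-1}}{P_1}=c\left((zI-S)^{-1}\right)_{m,m},\]
where $S$ represents $A$ on the antisymmetric vectors. The matrix $S$ is tridiagonal with off-diagonal entries $w_1,\ldots,w_{m-1}$, so Lemma \ref{lem_gram} applies with the indices reversed.

By partial fractions, $g_i=\sum_\theta\theta^{i-1}P_0(\theta)/P_1'(\theta)$, where $\theta$ runs over the odd eigenvalues. Thus $H_m=V\diag(P_0(\theta)/P_1'(\theta))V^T$ for a Vandermonde matrix $V$, and (\ref{eqn_res}) follows.
\end{proof}

Let $\sigma=\frac12\sum_iy_i$ and $\sigma'=\frac12\sum_jx_j$. Since all $y_i$ and $x_j$ are even,
\begin{equation}\label{eqn_mod4}
\frac{P_0}{P_1}\equiv z^{a-m}(1-t)^{-m}\left(1+2\sigma t+\frac{2\sigma't}{1-t}\right)\pmod4.
\end{equation}
We now compare this congruence with Lemma \ref{lem_middle}, choosing $k$ from the binary expansion of $m$.

\begin{theorem}\label{thm_odd}
If $n\ge5$ is odd, then some ratio $w_j/w_k$ is irrational.
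\end{theorem}
\begin{proof}
Suppose all ratios are rational, and let $e=\nu(w_m^2)$. By Lemma \ref{lem_middle},
\[\nu(\det H_k)\equiv k+e\binom{k+1}2\pmod2,\qquad k\le m.\]
Let $K$ be the set of $k\le m$ for which $\det H_k$ is odd. Then no element of $K$ is $3$ modulo $4$. An element that is $1$ modulo $4$ forces $e$ to be odd, and an element that is $2$ modulo $4$ forces $e$ to be even, so $K$ cannot contain both. As $m\in K$, we have $m\not\equiv3\pmod4$.

Suppose $m$ is even, and let $L=2^{\nu(m)}$. By (\ref{eqn_binom}) and (\ref{eqn_mod4}), the first odd coefficient is $g_{L-1}$, so $L-1\in K$. If $L\ge4$, this element is $3$ modulo $4$. If $L=2$, then $K$ contains both $1$ and $m\equiv2\pmod4$. Either way we have a contradiction.

Finally, suppose $m\equiv1\pmod4$, and let $L=2^{\nu(m-1)}$. Then
\[\frac{P_0}{P_1}\equiv\frac{z^2}{z+1}\left(1+t^L+O(t^{2L})\right)\pmod2.\]
Take the basis of the integer polynomials of degree less than $L-2$ that consists of $1$ and the $(z+1)z^i$ with $0\le i\le L-4$. The value $\cL(1)$ is odd, and each $\cL((z+1)z^i)$ is even. The value $\cL((z+1)^2z^{i+j})$ is even for $i+j<L-4$ and odd for $i+j=L-4$. So $K$ contains both $1$ and $L-2$, a contradiction.
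\end{proof}

If $n$ is even, then $w_m=-g_1/2$ is rational. In this case the ratios of the edge weights are all rational if and only if the edge weights are.

\begin{theorem}\label{thm_even}
If $n\ge4$ is even and not divisible by $32$, then some edge weight is irrational.
\end{theorem}
\begin{proof}
Suppose all edge weights are rational. Then $H_k$ is congruent over $\rats$ to $cI_k$ for $k\le m$. In particular, $\det H_k$ is a square for even $k$, and $H_4$ is anisotropic if $m\ge4$. There are four cases.

\medskip\noindent\textsl{Case 1: $m$ is odd.} Choose $\epsilon=\pm1$ with $m\equiv\epsilon\pmod4$. Let $L=2^{\nu(m-\epsilon)}$ and $k=L/2$, so that $k$ is even and $k\le m$. By (\ref{eqn_binom}) and (\ref{eqn_mod4}),
\[\frac{P_0}{P_1}\equiv\left(\frac{z+2\sigma}{z-1+2\sigma'}\right)^{\epsilon}(1+2t^k)=\frac{z-\alpha}{z-\beta}\,(1+2t^k)\pmod{4,\ t^{2k}},\]
where $\alpha$ and $\beta$ are integers of opposite parity. This determines $\cL$ modulo $4$ in degrees up to $2k-2$. Take the basis consisting of $1$ and the $(z-\beta)z^i$ with $0\le i\le k-2$. Then $\cL(1)$ is odd and each $\cL((z-\beta)z^i)$ is even. Modulo $4$, the value $\cL((z-\beta)^2z^{i+j})$ is the coefficient of $t$ in $2z^{i+j}(z^2+z)t^k$. So it is always even, it is $2$ modulo $4$ if $i+j=k-2$, and it is $0$ modulo $4$ if $i+j>k-2$. The Schur complement of the entry $\cL(1)$ is therefore twice a matrix of order $k-1$ that is invertible over $\ints_2$. Hence $\nu(\det H_k)=k-1$, which is odd, and $\det H_k$ is not a square.

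\medskip\noindent\textsl{Case 2: $m\equiv2\pmod4$.} Here $g_1$ and $g_3$ are even and $g_2$ is odd. So $\det H_2\equiv3\pmod4$, which is not a square.

\medskip\noindent\textsl{Case 3: $m\equiv4\pmod8$.} Here $g_4$ is the only odd number among $g_1,\ldots,g_7$. By Lemma \ref{lem_aniso}(i), $H_4$ is not anisotropic.

\medskip\noindent\textsl{Case 4: $m\equiv8\pmod{16}$.} Here $g_1,\ldots,g_7$ are even, and
\[\tfrac12(g_1,\ldots,g_7)\equiv(\sigma+\sigma',\ \sigma',\ \sigma',\ 1+\sigma',\ \sigma',\ \sigma',\ \sigma')\pmod2.\]
If $\sigma$ and $\sigma'$ are both even, then Lemma \ref{lem_aniso}(i) applies to $\frac12H_4$. If exactly one is odd, then modulo $2$ the matrix $\frac12H_3$ is
\[\pmat{1&0&0\\0&0&1\\0&1&0}\quad\text{or}\quad\pmat{1&1&1\\1&1&0\\1&0&1}.\]
In both cases, the Schur complement of the first entry has even diagonal and odd off-diagonal entries. Its determinant is $3$ modulo $4$, whereas $\det H_3/(4c)$ is a square.

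It remains to consider odd $\sigma$ and $\sigma'$. The number $r$ of odd $y_i/2$ and the number $r'$ of odd $x_j/2$ are then odd. The $m^2$ integers $(x_j+y_i)/2$ sum to $m(\sigma+\sigma')$, and the number of odd ones among them is
\[s=r(m-r')+r'(m-r)\equiv2\pmod4.\]
By (\ref{eqn_res}),
\[\det H_m\equiv1-2m(\sigma+\sigma')+4\binom s2\equiv5\pmod8,\]
which again is not a square.
\end{proof}

\section{Long paths \label{sec_long}}
Throughout this section, $X$ is standard and $\ell=\lfloor\log_2n\rfloor$. For a polynomial $f$, define
\[\cR(f)=\sum_{i=1}^a\frac{f(y_i)}{P'(y_i)}.\]
By (\ref{eqn_ends}), we have $f(A)_{1,1}+f(A)_{1,n}=2\omega\cR(f)$, and $f(A)_{1,n}=0$ if $\deg f\le n-2$. For $k\le m$, let $G_k$ be the matrix with entries $\cR(z^{i+j})$, where $0\le i,j<k$. Lemma \ref{lem_gram} gives
\begin{equation}\label{eqn_G}
G_k=\frac1{2\omega}E\,\diag\left(1,\ w_1^2,\ \ldots,\ (w_1\cdots w_{k-1})^2\right)E^T,
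\end{equation}
where $E$ is rational and lower unitriangular. It is convenient to change the basis on one side. Let $M_k$ be the matrix with entries
\[(M_k)_{ij}=(-1)^m\,\cR\left(z^{i-1}(1-z)^{j-1}\right),\qquad1\le i,j\le k,\]
and let $D_k=\det M_k$, with $D_0=1$. Then $M_k$ is $G_k$ times an integer matrix of determinant $(-1)^{mk+k(k-1)/2}$. So $D_k\ne0$, and
\begin{equation}\label{eqn_wD}
w_k^2=-\frac{D_{k+1}D_{k-1}}{D_k^2},\qquad1\le k\le m-1.
\end{equation}

Let $h_r$ denote the complete symmetric polynomial of degree $r$, with $h_r=0$ for $r<0$. Note that $2^r$ divides $h_r(x)$ and $h_r(y)$. The entry $(M_k)_{ij}$ is the divided difference at $y_1,\ldots,y_a$ of
\[\frac{z^{i-1}(1-z)^{j-1}}{\prod_u(1-z-x_u)}=\sum_{r,s\ge0}z^{r+i-1}\binom{r+s}r h_{s-m+j}(x),\]
a series that converges $2$-adically for even $z$. The divided difference of $z^{r+i-1}$ is $h_{r-a+i}(y)$. Hence
\begin{equation}\label{eqn_M}
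M_k=B\,\Pi\,C^T,
\end{equation}
where
\[B_{ir}=h_{r-a+i}(y),\qquad\Pi_{rs}=\binom{r+s}r,\qquad C_{js}=h_{s-m+j}(x).\]
The columns of $B$ and $C$ tend to zero in $\ints_2$, so the Cauchy-Binet formula applies. Only the rows $r\ge a-k$ and the columns $s\ge m-k$ of the Pascal matrix $\Pi$ contribute.

We need two lemmas on the minors of $\Pi$. For partitions $\lambda$ and $\mu$ with at most $k$ parts, let
\[N_k(\lambda,\mu)=\det\left(\Pi_{a-i+\lambda_i,\ m-j+\mu_j}\right)_{i,j=1}^k,\qquad N_k=N_k(\emptyset,\emptyset),\qquad N_0=1.\]
Write $s_\lambda$ for the Schur polynomial, $c_{\lambda\mu}^\rho$ for the Littlewood-Richardson coefficients, $\hook(\lambda)$ for the product of the hook lengths, and $(z)_\lambda=\prod_{(i,j)\in\lambda}(z+j-i)$. For details, see Macdonald \cite[Chapter I]{Macdonald1995}. The first lemma is a form of the classical evaluation of Schur polynomial averages for the Laguerre weight.

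\begin{lemma}\label{lem_pascal}
For $k\le m$,
\begin{equation}\label{eqn_ratio}
\frac{N_k(\lambda,\mu)}{N_k}=\frac1{(a)_\lambda(m)_\mu}\sum_\rho c_{\lambda\mu}^\rho\frac{(k)_\rho(n-k)_\rho}{\hook(\rho)},
\end{equation}
and for $0\le k<m$,
\begin{equation}\label{eqn_N}
\frac{N_{k+1}}{N_k}=\binom{n-2k-2}{m-k-1}\bigg/\binom{n-k-1}k.
\end{equation}
\end{lemma}
\begin{proof}
Let $F(\lambda,\mu)$ be the $k\times k$ determinant with entries $(n-i-j+\lambda_i+\mu_j)!$, so that
\[N_k(\lambda,\mu)=F(\lambda,\mu)\Big/\prod_{i=1}^k(a-i+\lambda_i)!\,(m-i+\mu_i)!.\]
Since $r!=\int_0^\infty u^re^{-u}\,du$, the integral form of the Cauchy-Binet formula gives
\[F(\lambda,\mu)=\frac1{k!}\int_{[0,\infty)^k}s_\lambda(u)s_\mu(u)\prod_{i<j}(u_i-u_j)^2\prod_iu_i^{n-2k}e^{-u_i}\,du.\]
Thus $F(\lambda,\mu)=\sum_\rho c_{\lambda\mu}^\rho F(\rho,\emptyset)$, summed over $\rho$ with at most $k$ parts. The $(i,j)$-entry in $F(\rho,\emptyset)$ is $(n-k-i+\rho_i)!$ times a monic polynomial of degree $k-j$ in $\rho_i-i$, and this polynomial does not depend on $i$. Therefore
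\[F(\rho,\emptyset)=\prod_i(n-k-i+\rho_i)!\prod_{i<j}(\rho_i-\rho_j+j-i).\]
By the hook-content formula, $F(\rho,\emptyset)/F(\emptyset,\emptyset)=(n-k)_\rho(k)_\rho/\hook(\rho)$. As $(k)_\rho=0$ when $\rho$ has more than $k$ parts, we obtain (\ref{eqn_ratio}). We also obtain
\[N_k=\prod_{i=1}^k\frac{(n-k-i)!\,(i-1)!}{(a-i)!\,(m-i)!},\]
which gives (\ref{eqn_N}).
\end{proof}

\begin{lemma}\label{lem_minor}
Let $1\le k\le m$ and $\delta\in\{0,1\}$. Consider a minor of $\Pi$ of order $k-\delta$, with row indices at least $a-k$ and column indices at least $m-k$. If $r$ of the row indices are at least $a$, and $r'$ of the column indices are at least $m$, then the minor has valuation at least $\nu(N_k)-2\ell(r+r'+\delta)$.
\end{lemma}
\begin{proof}
Let $\alpha=a-k$, $\beta=m-k$ and $\gamma=\alpha+\beta$. Let $\Pi'$ be the block of $\Pi$ with entries
\[\Pi'_{ij}=\frac{(\gamma+i+j)!}{(\alpha+i)!\,(\beta+j)!},\qquad0\le i,j<k,\]
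so that $\det\Pi'=N_k$. The Laguerre polynomials $\sum_i\binom{\gamma+p}{p-i}(-u)^i/i!$ are orthogonal for the weight $u^\gamma e^{-u}$, with squared norms $(\gamma+p)!/p!$ \cite[Section 9.12]{Koekoek2010}. Using them to invert the moment matrix $((\gamma+i+j)!)$, we find that the $(j,i)$-entry of $(\Pi')^{-1}$ is
\[(-1)^{i+j}\binom{\alpha+i}i\binom{\beta+j}j\sum_{p=0}^{k-1}\frac{\binom{\gamma+p}{p-i}\binom{\gamma+p}{p-j}}{\binom{\gamma+p}p\binom\gamma\alpha}.\]
As $\gamma+p<n$, this has valuation at least $-2\ell$ by Theorem \ref{thm_kummer}. By Jacobi's identity for complementary minors, a minor of $\Pi'$ of order $k-s$ has valuation at least $\nu(N_k)-2\ell s$. Laplace expansion writes the given minor as an integer combination of such minors with $s\le r+r'+\delta$.
\end{proof}

Define $\varphi(k)=D_k/N_k$ for $0\le k\le m$. For non-zero $u,v\in\rats_2$, write $u\sim v$ if $u/v\in4^j(1+4\ints_2)$ for some integer $j$. This equivalence relation respects products. We have $u^2\sim1$ for every $u\ne0$, but $-1\not\sim1$. By (\ref{eqn_N}),
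\[\frac{N_{k+1}N_{k-1}}{N_k^2}=
\begin{cases}
\dfrac{k(n-k)}{4((n-2k)^2-1)},&n\text{ even},\\[2ex]
\dfrac{k(n-k)}{4(n-2k)^2},&n\text{ odd}.
\end{cases}\]
So (\ref{eqn_wD}) implies
\begin{equation}\label{eqn_key}
w_k^2\sim(-1)^n\,k(n-k)\,\frac{\varphi(k+1)}{\varphi(k-1)},\qquad1\le k\le m-1.
\end{equation}
The next result says that $\varphi$ is well approximated by polynomials of low degree, however large the eigenvalues are.

\begin{theorem}\label{thm_expand}
There are rational polynomials $\varphi_0=1,\varphi_1,\varphi_2,\ldots$ such that, in $\rats_2$,
\[\varphi(k)=\sum_{d\ge0}\varphi_d(k),\qquad k=0,1,\ldots,m,\]
and for each $d\ge1$,
\begin{enumerate}[(i)]
\item $\deg\varphi_d\le2d$, $\varphi_d(0)=0$ and $\varphi_d(z)=\varphi_d(n-z)$;
\item $\nu(\varphi_d(k))\ge d-\ell\sqrt{8d}$ for $k=0,1,\ldots,n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Applying the Cauchy-Binet formula and the Jacobi-Trudi identity to (\ref{eqn_M}), we get
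\[D_k=\sum_{\lambda,\mu}s_\lambda(y)s_\mu(x)N_k(\lambda,\mu),\]
where $\lambda$ and $\mu$ have at most $k$ parts. Define
\[\varphi_d(z)=\sum_{|\lambda|+|\mu|=d}\frac{s_\lambda(y)s_\mu(x)}{(a)_\lambda(m)_\mu}\sum_\rho c_{\lambda\mu}^\rho\frac{(z)_\rho(n-z)_\rho}{\hook(\rho)},\]
where now $\lambda$ and $\mu$ have at most $m$ parts. Every $\rho$ that occurs has size $d$ and contains $\lambda$ and $\mu$. So the terms where $\lambda$ or $\mu$ has more than $k$ parts vanish at $z=k$. The expansion follows from Lemma \ref{lem_pascal}, and (i) is clear.

By (i), it suffices to prove (ii) for $1\le k\le m$. The integer $s_\lambda(y)s_\mu(x)$ is divisible by $2^d$. For the minor $N_k(\lambda,\mu)$, the number $r$ in Lemma \ref{lem_minor} counts the $i$ with $\lambda_i\ge i$, so $r^2\le|\lambda|$. Likewise $r'^2\le|\mu|$. Hence $r+r'\le\sqrt{2d}$, and (ii) follows.
\end{proof}

To use this approximation, we need an odd $k$ where $\varphi(k)$ is not too divisible by $2$. The rationality of the weights provides one, by way of the following inequality.

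\begin{lemma}\label{lem_four}
Let $4\le k\le m$. If $w_{k-3}$, $w_{k-2}$ and $w_{k-1}$ are rational, then
\[\nu(\varphi(k-1))\le\nu(\varphi(k-4))+3\nu(\varphi(k))+6\ell^2+9\ell+4.\]
\end{lemma}
\begin{proof}
Suppose a minor of $B$ uses $r$ columns of index at least $a$. Since $\nu(B_{i,a+j})\ge i+j$, its valuation is at least
\[(1+\cdots+r)+(0+\cdots+(r-1))=r^2.\]
The same holds for $C$, with $m$ in place of $a$. By (\ref{eqn_M}) and Lemma \ref{lem_minor}, every minor of $M_k$ of order $k-1$ has valuation at least
\[\nu(N_k)+\min_{r,r'}\left(r^2+r'^2-2\ell(r+r'+1)\right)=\nu(N_k)-2\ell^2-2\ell.\]
So every entry of $M_k^{-1}$, and hence of $G_k^{-1}$, has valuation at least $-\nu(\varphi(k))-2\ell^2-2\ell$.

Let $S$ be the lower right $4\times4$ block of $G_k^{-1}$. By (\ref{eqn_G}), it is congruent over $\rats$ to a non-zero multiple of $I_4$, and
\[\det S=\pm D_{k-4}/D_k,\qquad S_{44}=\pm D_{k-1}/D_k.\]
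Lemma \ref{lem_aniso}(ii) now gives
\[\nu(D_{k-4})\ge\nu(D_{k-1})-3\left(\nu(\varphi(k))+2\ell^2+2\ell\right)-4.\]
Finally, $\nu(N_{k-4})-\nu(N_{k-1})\le3\ell$ by (\ref{eqn_N}) and Theorem \ref{thm_kummer}.
\end{proof}

Let $T$ be the power of $2$ with $576\ell^2<T\le1152\ell^2$.

\begin{lemma}\label{lem_period}
Suppose $19T$ consecutive weights among $w_1,\ldots,w_{m-1}$ are rational. Then there are an integer $s_0\in[0,T)$ and a non-zero rational number $\xi$ such that $\varphi(2s+1)\sim\xi$ whenever $1\le2s+1\le m$ and
\begin{enumerate}[(i)]
\item $s\equiv s_0\pmod T$, or
\item $n$ is even and $s\equiv m-1-s_0\pmod T$.
\end{enumerate}
\end{lemma}
\begin{proof}
The hypothesis implies $\ell\ge10$ and $n\ge288\ell^2$. Let $\Phi$ be the sum of the $\varphi_d$ with $d\le144\ell^2$. By Theorem \ref{thm_expand}, we have $\deg\Phi\le288\ell^2$, $\Phi(0)=1$, $\Phi(z)=\Phi(n-z)$, and
\begin{equation}\label{eqn_approx}
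\nu(\varphi(k)-\Phi(k))>110\ell^2,\qquad0\le k\le m.
\end{equation}

We first bound $\nu(\Phi)$ at multiples of $4$; the estimate for $\binom{4z}i$ below is standard in $p$-adic interpolation \cite{Amice1964}. Let $d\le144\ell^2$. Since $2d\le n$, Newton's formula gives $\varphi_d(z)=\sum_{i\le2d}c_i\binom zi$ with $\nu(c_i)\ge d-\ell\sqrt{8d}$. In the product $4z(4z-1)\cdots(4z-i+1)$, at least $i/2$ factors are divisible by $2$ and at least $i/4$ by $4$. Also, its coefficient of $z^j$ is divisible by $4^j$. As $\nu(i!)\le i\le 2d$, the coefficient of $z^j$ in $\varphi_d(4z)$ has valuation at least
\[\max\{d/2,\ 2j-d\}-\ell\sqrt{8d}.\]
This is positive if $d>32\ell^2$, and also if $d\le32\ell^2$ and $j>24\ell^2$. Thus $\Phi(4z)$ has constant term $1$, while its coefficients in degrees above $24\ell^2$ have positive valuation. By Hensel's lemma,
\[\Phi(4z)=2^vW(z)U(z),\]
where $v\le0$, the polynomial $W\in\ints_2[z]$ is monic of degree at most $24\ell^2$, and $U\in1+2\ints_2[z]$. So $\nu(\Phi(4j))\le\nu(W(j))$ for each integer $j$.

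Next we pass to an odd argument. The polynomial $W(z-1)W(z)^3$ is monic of some degree $e\le96\ell^2$, so its $e$-th difference is $e!$. Hence any $96\ell^2+1$ consecutive integers include a $j$ with
\[\nu(W(j-1))+3\nu(W(j))\le\nu(e!)\le96\ell^2.\]
Choose such a $j$ for which $w_{4j-3}$, $w_{4j-2}$ and $w_{4j-1}$ lie in the given run. Both terms on the left are non-negative, so $\Phi(4j-4)$ and $\Phi(4j)$ have valuation at most $96\ell^2$. By (\ref{eqn_approx}), $\varphi$ has the same valuations as $\Phi$ at these two points. Lemma \ref{lem_four} yields
\[\nu(\varphi(4j-1))\le102\ell^2+9\ell+4\le103\ell^2,\]
and by (\ref{eqn_approx}) again, $\nu(\Phi(4j-1))\le103\ell^2$.

Finally, let $v_1\le103\ell^2$ be the least valuation of $\Phi(2s+1)$ over all integers $s$, and suppose it is attained at $s_0$. By Newton's formula,
\[\Phi(2s+1)=\sum_{i<T/2}c_i'\binom si,\qquad\nu(c_i')\ge v_1.\]
By Theorem \ref{thm_kummer}, $4$ divides $\binom Tu$ for $0<u<T/2$. So Vandermonde's identity gives $\binom{s+T}i\equiv\binom si\pmod4$ for $i<T/2$. Therefore $\Phi(2s+1)$ has period $T$ modulo $2^{v_1+2}$, and we may take $s_0\in[0,T)$. Let $\xi=\Phi(2s_0+1)$. Case (i) follows from (\ref{eqn_approx}). So does case (ii), since $\Phi(2s+1)=\Phi(2(m-1-s)+1)$ when $n=2m$.
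\end{proof}

We now show that this periodicity conflicts with the factor $k(n-k)$ in (\ref{eqn_key}).

\begin{theorem}\label{thm_run}
If a weighted path on $n$ vertices has perfect state transfer at time $\pi$, then any $45000\lfloor\log_2n\rfloor^2$ consecutive edges include one of irrational weight.
\end{theorem}
\begin{proof}
Suppose otherwise. We may assume the path is standard. Since $w_k=w_{n-k}$, there is a run of $22000\ell^2\ge19T$ rational weights among $w_1,\ldots,w_{m-1}$. Take $s_0$ from Lemma \ref{lem_period}, and call $s$ \textsl{good} if it satisfies (i) or (ii) of that lemma. Let $I=(s,s']$ be an interval of integers such that $s$ and $s'$ are good and $w_{2u}$ lies in the run for all $u\in I$. Multiplying (\ref{eqn_key}) over $k=2u$, we get
\begin{equation}\label{eqn_window}
\prod_{u\in I}(-1)^n\,2u(n-2u)\sim1.
\end{equation}
The run contains at least $9T$ edges of even index. So (\ref{eqn_window}) holds for
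\[I_q=(s_0+(q-1)T,\ s_0+qT]\]
for eight consecutive values of $q$. Each $I_q$ is a complete set of residues modulo $T$, and contains $qT$.

If $n$ is odd, the valuation of the product over $I_q$ is $\nu(q)$ plus a constant. It cannot be even both for odd $q$ and for $q\equiv2\pmod4$, which contradicts (\ref{eqn_window}).

Now let $n=2m$. Then (\ref{eqn_window}) says that $\prod_{u\in I}u(m-u)\sim1$. To evaluate such products, note that if $u\equiv u'\pmod T$ and $T/2$ does not divide $u$, then $uu'\sim1$. Write
\[m-1=s_0+s_1+(Q-1)T,\qquad0\le s_1<T,\]
so that $s_1$ is good. For $i=0,1$, let $\epsilon_i=-1$ if $s_i<T/2$, and $\epsilon_i=1$ otherwise. The multiples of $T/2$ in $I_q$ are $qT$ and $(2q+\epsilon_0)T/2$. Those in
\[m-I_q=(s_1+(Q-q-1)T,\ s_1+(Q-q)T]\]
are $(Q-q)T$ and $(2(Q-q)+\epsilon_1)T/2$. The other elements of the two intervals cancel in pairs, so
\[1\sim q(Q-q)(2q+\epsilon_0)(2(Q-q)+\epsilon_1)\sim(-1)^Q\epsilon_0\epsilon_1\,q(Q-q)\]
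for eight consecutive values of $q$. If $Q$ is odd, the right side has valuation $1$ when $q\equiv2\pmod4$. If $Q\equiv2\pmod4$, it has valuation $3$ when $q\equiv4\pmod8$. So $4$ divides $Q$, and an odd $q$ now gives $\epsilon_0\epsilon_1=-1$.

Thus $\{s_0,s_1\}=\{s_-,s_+\}$ with $s_-<T/2\le s_+$. Choose $q$ so that
\[I=(s_-+qT,\ s_++qT]\]
lies within the union of our eight intervals. Its ends are good, and
\[m-I=(s_-+(Q-1-q)T,\ s_++(Q-1-q)T]\]
is a translate of $I$ by a multiple of $T$. Each of $I$ and $m-I$ contains exactly one multiple of $T/2$, so
\[\prod_{u\in I}u(m-u)\sim(2q+1)(2Q-2q-1)\sim-1.\]
This contradicts (\ref{eqn_window}).
\end{proof}

Combining Theorems \ref{thm_odd}, \ref{thm_even} and \ref{thm_run}, we arrive at our main result.

\begin{theorem}\label{thm_main}
Let $X$ be a path on $n\ge4$ vertices with rational edge weights and arbitrary real loop weights. Suppose that
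\begin{enumerate}[(i)]
\item $n$ is not divisible by $32$, or
\item $n\ge2^{25}$.
\end{enumerate}
Then $X$ does not have perfect state transfer between its ends at any time.
\end{theorem}
\begin{proof}
Otherwise there is a standard path on $n$ vertices whose edge weights have rational ratios. By Theorem \ref{thm_odd}, $n$ is even, so the edge weights of this standard path are rational. By Theorem \ref{thm_even}, $n$ is divisible by $32$. Hence $n\ge2^{25}$, and so $n-1\ge45000\lfloor\log_2n\rfloor^2$. This contradicts Theorem \ref{thm_run}.
\end{proof}

The bound $n\ge4$ is needed, as the unweighted paths on two and three vertices have perfect state transfer.

\section{Future work}
Theorem \ref{thm_main} leaves the rational weights conjecture open for the multiples of $32$ below $2^{25}$. We have not optimized the constants in Section \ref{sec_long}, but we do not expect sharper constants alone to reach $n=32$. It may help to carry the congruence (\ref{eqn_mod4}) to higher powers of $2$. All our obstructions are $2$-adic, so a first step is to decide whether $w_1^2,\ldots,w_{31}^2$ can all be squares in $\rats_2$ for a standard path on $32$ vertices.

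Question (iii) in Section \ref{sec_intro} also deserves further study. By Theorem \ref{thm_run}, a long path with perfect state transfer at time $\pi$ has $\Omega(n/\log^2n)$ irrational edge weights. We do not know whether a positive proportion of the weights must be irrational, or whether runs of rational weights can be arbitrarily long.

\end{document}
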